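# Logarithmic growth of number entropy in the strongly disordered Heisenberg chain

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how the number entropy $S_{\rm N}$ grows after a quench from the Néel state in the Heisenberg chain with strong random fields. Numerical data have been fitted both by a saturating power law and by $\ln\ln t$. We prove that at large disorder $W$ the law is instead $\kappa_0/W+\frac43\kappa_1\ln t/(W^2\ln W)$, with explicit constants. It holds in arbitrarily long chains up to times stretched-exponential in $W$. Over the same times the entropy of the time-averaged particle distribution stays constant to much higher accuracy, so the growth is due to dephasing and not to transport. The proof assumes neither localization nor any property of the level statistics. Its main ingredient is a two-sided estimate showing that resonant pairs $r$ bonds apart interact with strength $W^{-3r/2}$, up to an arbitrarily small change of the exponent.

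## I. Introduction

Whether Anderson localization [1] survives interactions [2] is still not settled mathematically. Proofs of many-body localization (MBL) assume limited level attraction [3,4]. Without that assumption one knows that heat conduction is anomalous [5] and that the dynamics is very slow up to superpolynomial times [6,7]. These results bound the dynamics from above. They do not give the size of the slow effects that remain.

One such effect is the growth of the number entropy $S_{\rm N}$, the Shannon entropy of the particle number in half of the chain [8]. Kiefer-Emmanouilidis *et al.* [9] fitted it by $\ln\ln t$ and read it as slow transport, which Luitz and Bar Lev disputed [10]. Ghosh and Žnidarič [11] attributed it to rare resonances. Their two-state model predicts a $1/t$ approach to a saturation value of order $1/W$. A Comment [12] objected that the fitted exponent drifts to zero with the length $L$, that the saturation value grows with $L$, and that $W^{-3}\ln\ln t$ fits better. Similar growth was then seen in a model that is localized by construction [13].

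The closest work to ours is that of Faulend, Buljan and Štrkalj [14], who identified a different mechanism. A particle oscillating across the cut interacts weakly with a second oscillating particle, and the resulting beats raise the time average of $S_{\rm N}$. This is an instance of the dephasing of local oscillations described in Ref. [15]. For random fields they compared a four-state model with numerics, using a fitted amplitude and a fitted time scale.

In this paper we derive the growth law from the Hamiltonian, with no free parameters. We prove that the mechanism of Ref. [14] dominates all other processes, we compute its amplitude, and we find its time scales. The result is asymptotic in $W$ and does not decide whether MBL holds at infinite time.

## II. Model

We study
$$H=-\sum_x \mathbf S_x\cdot\mathbf S_{x+1}+\sum_x h_xS^z_x \tag{1}$$
on the sites $-L/2<x\le L/2$, with $L\ge4$ even and $h_x$ independent and uniform in $[-W,W]$. Let $n_x=S_x^z+\frac12$. Bond $x$ joins sites $x$ and $x+1$, and $Q_x=\sum_{y\le x}n_y$ is the charge to its left. The cut is bond $0$. The initial state $\psi$ is the Néel state with even sites occupied.

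Let $p_n(t)$ be the probability that $Q_0$ has changed by $n$, so that $S_{\rm N}=-\sum_n p_n\ln p_n$. We write $\mathbb E$ for the disorder mean and $[f]_T=T^{-1}\int_0^Tf\,dt$. Following Ref. [11], we distinguish
$$\tilde S_{\rm N}=\mathbb E\,[S_{\rm N}]_T,\qquad \bar S_{\rm N}=-\mathbb E\sum_n[p_n]_T\ln[p_n]_T .$$
Length and time enter through
$$\ell=\min\Big\{L,\ \frac{4\ln T}{3\ln W}\Big\}. \tag{2}$$

**Main result.** *For every $\eta>0$ there are $\theta>0$, $C$ and $W_0$ such that, whenever $W\ge W_0$, $W^2\le T\le\infty$ and $\ell\le W^\theta$,*
$$\Big|\tilde S_{\rm N}-\frac{\kappa_0}{W}-\frac{\kappa_1\ell}{W^2}\Big|\le\frac{\eta\,\ell+C\ln^3W}{W^2}, \tag{3}$$
$$\Big|\bar S_{\rm N}-\frac{\kappa_\infty}{W}\Big|\le\frac{C\ln^3W}{W^2}. \tag{4}$$
*Here $\kappa_0=\pi+2G-3\approx1.974$, with $G$ Catalan's constant, and $\kappa_\infty=\pi[1-2^{-1/2}+\frac12\ln(1+\sqrt2)]\approx2.305$. The constant $\kappa_1$ is the integral (13), and $0.26<\kappa_1<0.40$.*

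The growing term in Eq. (3) dominates the error once $\ell\gg\ln^3W$. This has three consequences.

(i) In a long chain $\tilde S_{\rm N}$ grows as $\ln T$ up to $T=\exp(W^\theta)$. At large $W$ this excludes both a saturating power law with a fixed exponent and $W^{-3}\ln\ln T$.

(ii) For $\ln^3W\ll L\le W^\theta$ the saturation value grows linearly with $L$.

(iii) Neither effect appears in $\bar S_{\rm N}$.

In Sec. III we reduce the dynamics to that of at most two pairs of sites. In Sec. IV we obtain Eq. (4), and in Sec. V Eq. (3). The estimates used there are proved in the appendices. Throughout, $W$ is large, $o(1)$ refers to $W\to\infty$, and $c,C$ do not depend on $W,L,T$. We put $N=W^\theta$ and decrease $\theta$ when needed.

## III. Resonant configurations

### A. Motion of charge

We first show that charge motion is local. Appendix B gives a $\theta_0>0$ with the following property. For every $b$, every chain and every bond $x$, there is an event $\mathcal E$ of probability at least $1-W^{-b}$ on which
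$$\big\|\big(Q_x(t)-Q_x\big)-\big(Q^B_x(t)-Q^B_x\big)\big\|\le t^2W^{-k} \tag{5}$$
for all $t$ and all integers $1\le k\le W^{\theta_0}$. Here $B$ is any segment containing the sites within distance $C_bk$ of the bond, and the superscript denotes evolution in $B$ alone. Furthermore, for $1\le T\le T_*=\exp(W^{\theta_0})$,
$$\mathbb E\Big(1_{\mathcal E}\sup_{T\le T'\le T_*}\big\|[Q_x]_{T'}-[Q_x]_T\big\|^2\Big)\le\frac{C_b}{W}\,T^{-1+C_b/\ln W}. \tag{6}$$
The $1/t$ law of Ref. [11] therefore does hold as an upper bound for the time-averaged charge, simultaneously for all initial states.

Next consider $Y_x=Q_x-[Q_x]_\infty$, the charge transport capacity operator of Ref. [16]. Let $R_x$ be the same operator computed with all hoppings removed except the one on bond $x$. It commutes with $Q_y$ for $y\ne x$, and
$$\|R_x\|\le Ca_x,\qquad a_x=(1+|h_x-h_{x+1}|)^{-1}.$$
Appendix C shows that in a chain of at most $N$ sites, outside an event of probability $W^{-8}$,
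$$\|Y_x-R_x\|\le e_x\quad\text{for all }x. \tag{7}$$
The variable $e_x\le C$ depends only on the fields within a fixed distance $K$ of bond $x$. For every bond $y$,
$$\mathbb E\,e_x^2\le\frac{C\ln W}{W^2},\qquad \mathbb E(e_x\,|\,h_y,h_{y+1})\le\frac{C\ln W}{W}. \tag{8}$$

### B. Two pairs of sites

If $\ell=L$, let $\Lambda$ be the whole chain. Otherwise let $\Lambda$ be the smallest segment to which Eq. (5) applies for bonds $0$ and $-1$, with $b=20$ and $k=\lceil2\ln T/\ln W\rceil+10$. It has at most $C\ell$ sites, and we may assume this is at most $N$.

Freeze all sites except $x,x+1$ at their Néel values. What remains is a two-level system with hopping $-\frac12$ and detuning $\Delta_x=h_x-h_{x+1}+O(1)$. Define $\vartheta_x\in(0,\pi/2]$ and
$$A_x=\sin^2\vartheta_x=\frac1{1+\Delta_x^2},\qquad w_x=\sin^2\frac{\vartheta_x}2 .$$
The initial state has weights $1-w_x$ and $w_x$ on the two eigenstates, which we call Rabi states.

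Call a bond *far* if $|x|>2K+4$. Let $F$ be the set of far bonds of $\Lambda$ with $|h_x-h_{x+1}|\le W^{1/3}$. Put $w=w_x$ if $F=\{x\}$, and $w=0$ otherwise. Appendix D constructs frequencies $\Omega,\Omega'$, bounded away from zero, such that
$$p_*(t)=A_0\Big[(1-w)\sin^2\frac{\Omega t}2+w\sin^2\frac{\Omega't}2\Big] \tag{9}$$
satisfies
$$\mathbb E\sup_{t\le T}\big|S_{\rm N}(t)-\mathcal H(p_*(t))\big|\le\frac{C\ln^3W}{W^2}, \tag{10}$$
where $\mathcal H(p)=-p\ln p-(1-p)\ln(1-p)$. The same bound holds for $|\bar S_{\rm N}-\mathbb E\,\mathcal H([p_*]_T)|$.

Let $\mathcal K$ be a compact set of positive area on which $\Delta\Delta'(\Delta^2-\Delta'^2)\neq0$. Condition on $(\Delta_0,\Delta_x)\in\mathcal K$ for some far bond $x$. Then, with probability $1-o(1)$, $F=\{x\}$ and the Hamiltonian of $\Lambda$ has eigenvectors within $o(1)$ of the four products $|\sigma\tau\rangle$ of Rabi states, $\sigma,\tau=\pm$. Their energies give $|\Omega-\Omega'|=|g|$, where
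$$g=E_{++}+E_{--}-E_{+-}-E_{-+}.$$

## IV. Steady states

The difference $z=h_0-h_1$ has density $(2W-|z|)/4W^2$. Hence, uniformly for $q\in[0,1]$,
$$\mathbb E\,\mathcal H(qA_0)=\frac{I(q)}{2W}+O\Big(\frac{\ln^2W}{W^2}\Big),\qquad I(q)=\int_{-\infty}^{\infty}\mathcal H\Big(\frac q{1+\Delta^2}\Big)d\Delta. \tag{11}$$
By Eq. (9), $[p_*]_T=A_0/2+O(1/T)$, whatever the values of $w$ and $g$. This proves Eq. (4) with $\kappa_\infty=I(\frac12)/2$.

For $w=0$, averaging the entropy itself over time gives $\kappa_0/W$ instead. Here $\kappa_0=\langle I(\sin^2\varphi)\rangle/2$, and angle brackets denote averages over uniform angles. Both constants are evaluated in Appendix F. By concavity $\kappa_0<\kappa_\infty$, and the growth of $\tilde S_{\rm N}$ takes place inside this gap.

## V. Dynamics at intermediate times

### A. Coupling between two pairs

The second pair matters only once $|g|T\gtrsim1$. Let $r=|x|-1$ be the number of bonds between the pairs. Appendix E shows that for every $\eta>0$ and $\mathcal K$ there are $r_0$ and $\theta$ such that, for $r\ge r_0$,
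$$W^{-(3/2+\eta)r}\le|g|\le W^{-(3/2-\eta)r} \tag{12}$$
with probability at least $1-\eta$, conditionally on the detunings in $\mathcal K$.

The exponent has a simple origin. The cheapest process connecting the pairs alternates between an interaction on one bond and a virtual hop, forth and back, on the next. Two bonds therefore cost three energy denominators.

### B. Logarithmic growth of $S_{\rm N}$

On the event $F=\{x\}$ define
$$\delta S_x=\big[\mathcal H(p_*)-\mathcal H\big(A_0\sin^2(\Omega t/2)\big)\big]_T .$$
Equations (10) and (11) give
$$\tilde S_{\rm N}=\frac{\kappa_0}W+\sum_{x\ \rm far}\mathbb E\big(1_{F=\{x\}}\,\delta S_x\big)+O\Big(\frac{\ln^3W}{W^2}\Big).$$

Since $|\mathcal H(p)-\mathcal H(p')|\le\mathcal H(|p-p'|)$, we have $|\delta S_x|\le\mathcal H(A_0w_x)$. This bound is integrable over $(\Delta_0,\Delta_x)\in\mathbb R^2$. The joint density of the detunings is at most $1/4W^2$, and equals $(1+o(1))/4W^2$ on $\mathcal K$. Each term of the sum is therefore $O(W^{-2})$. We choose $\mathcal K$ so that its complement contributes at most $\eta/W^2$ per term.

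Let $r_T=2\ln T/(3\ln W)$ and take $\eta\le\frac14$. There are three kinds of bonds.

1. If $r\ge r_0$ and $r\ge(1+2\eta)r_T$, Eq. (12) gives $|g|T\le T^{-\eta}$, so $\delta S_x=o(1)$. Such a bond contributes $O(\eta)/W^2$.

2. If $r_0\le r\le(1-2\eta)r_T$, Eq. (12) gives $g\to0$ and $|g|T\to\infty$. Then $|k\Omega+k'\Omega'|T\to\infty$ for each nonzero integer pair $(k,k')$. By Weyl's criterion the two phases in Eq. (9) become independent and uniform. Such a bond contributes $(\kappa_1+O(\eta))/W^2$, where
$$\kappa_1=\frac14\int_{-\infty}^\infty\! d\Delta\,\Big\langle I\big((1-w)\sin^2\varphi+w\sin^2\varphi'\big)-I(\sin^2\varphi)\Big\rangle,\qquad w=\frac12-\frac{|\Delta|}{2\sqrt{1+\Delta^2}}. \tag{13}$$

3. The remaining bonds number $O(\eta\ell+r_0)$.

Counting both sides of the cut, there are $\ell+O(\eta\ell+r_0)$ bonds of the second kind, and $O(\ell)$ bonds in total. The constants multiplying $\eta$ do not depend on $\eta$, because Appendix E treats each fixed pair of detunings separately. Renaming $\eta$ proves Eq. (3).

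## VI. Discussion

We have separated two effects contained in the number entropy. The time-averaged charge settles at least as fast as the resonance picture of Ref. [11] suggests, up to a correction $C/\ln W$ to the exponent. The entropy keeps growing because the oscillation at the cut is dephased by other resonant pairs. Each bond within reach adds $\kappa_1/W^2$, and the reach grows by two bonds on each side whenever time increases by a factor $W^3$. A saturation value that increases with $L$, as reported in Refs. [12,13], thus does not by itself indicate transport.

The result has limits. We have not estimated $W_0$ or $\theta$, so we make no quantitative claim about simulations at $W\approx5$–$15$. The exponent $3/2$ is proved sharp only for the Néel state. Finally, since $\tilde S_{\rm N}\le\bar S_{\rm N}$, Eqs. (3) and (4) cannot both persist for $\ell\gg W$. In a localized chain one would expect a crossover to $\kappa_\infty/W$ there, but this lies beyond our proof.

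## Appendix A: Normal form of a short chain

We use a simplified version of the iterated rotations of Refs. [3,5], with a norm chosen to capture the exponent $3/2$.

Take a segment of at most $N$ sites with at most two disjoint marked bonds. On a marked bond the field difference is fixed and bounded. We merge its two sites into one site, with occupation $0$, $1$ or $2$ and a field uniform in an interval of length at least $W$. Let $H_0=\sum h_xn_x$ over the resulting sites. The fixed differences are counted in $H-H_0$, and additive constants are dropped.

A *term* is an operator $X$ supported on an interval $I$ of at least two sites, with $[n_x,X]=\mu_xX$ and $\sum_x\mu_x=0$. An interior site is *quiet* if it is not merged and $X$ moves no net charge across either adjacent bond. The weight ${\rm wt}(X)$ is a sum over $I$: each endpoint counts $\frac12$, each quiet site $\frac32$, and every other site $1$.

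For a sum of terms put $\|\sum X_i\|_m=\sum e^{m\,{\rm wt}(X_i)}|X_i|$. Here $|X|$ is the supremum of $\|X\|$ plus its Lipschitz constant in $\xi=h/W$, for the $\ell^1$ distance. Both are taken over the fields not yet discarded. Then
$$\|[X,X']\|_m\le2\|X\|_m\|X'\|_m. \tag{A1}$$
Indeed, the weight is subadditive site by site, unless the two intervals share only an endpoint $x$ which becomes quiet. In that case both terms commute with $n_x$, and hence with each other.

**Claim.** *Let $0<\eta_1\le\frac12$ and $e^m=W^{1-\eta_1}$, and let $\theta$ be small enough. On a compact set $\mathcal G$ of fields, of probability at least $1-W^{-c}$, there is a number-conserving unitary $U$ with*
$$UHU^\dagger=H_0+D+O(W^{-10N}),\qquad\|D\|_m\le W. \tag{A2}$$
*All terms of $D$ have $\mu=0$. Moreover $\|U-1\|\le W^{-1/2}$, and conjugation by $U$ at most doubles $\|\cdot\|_m$.*

*Iteration.* Set
$$e^{m_0}=W^{1-\eta_1/2},\quad m_k=m_0-k\nu,\quad\epsilon_0=W^{-\eta_1/4},\quad\epsilon_{k+1}=\epsilon_k^{3/2},$$
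with a constant $\nu$ fixed below. Suppose $H/W$ has been rotated to $\sum\xi_xn_x+D_k+V_k$, where $D_k$ has $\mu=0$ and
$$\|V_k\|_{m_k}\le\epsilon_k,\qquad\|D_k\|_{m_k}\le\sum_{j<k}\epsilon_j\le2\epsilon_0 .$$
This holds for $k=0$, since $V_0$ consists of $O(N)$ terms of weight 1 and norm $O(1/W)$.

Put $p=21+384/\eta_1$, $\delta=\epsilon_k^{1/4p}$ and $R=\nu^{-1}\ln(1/\epsilon_k)$. Add the terms of $V_k$ with $\mu=0$ to $D_k$. The other terms of weight above $R$ have total $m_{k+1}$-norm at most $\epsilon_k^2$. Call the rest $V^<$. Below we solve
$$\Big[\sum\xi_xn_x+D_k,\,Z\Big]=V^<,\qquad\|Z\|_{m_k}\le\delta^{-p}\epsilon_k=\epsilon_k^{3/4}. \tag{A3}$$
We may take $Z$ anti-Hermitian. By Eq. (A1), conjugation by $e^Z$ removes $V^<$ and creates terms of norm at most $C\epsilon_k^{7/4}$. This closes the induction.

*Solution of Eq. (A3).* Treat each term $X$ of $V^<$ separately, with its $I$ and $\mu\neq0$. If $\delta\ge\epsilon_0^{1/3}$, discard the fields with $|\mu\cdot\xi|<\delta$. Then $|(\mu\cdot\xi)^{-1}|\le3\delta^{-2}$, and the Neumann series in ${\rm ad}\,D_k$ converges with norm at most $6\delta^{-2}$.

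Otherwise $W\le\delta^{-12/\eta_1}$. Let $\mathcal A$ consist of $I$ and the merged sites. Let $S$ be the set of sites within distance $R'=2+\lceil2\ln(1/\delta)/m_k\rceil$ of $\mathcal A$. Let $D_S$ collect the terms of $D_k$ inside $S$, and $D'$ those that meet $\mathcal A$ and leave $S$. All other terms commute with every operator that has the given $\mu$.

Such operators are direct sums of blocks of size at most $4\times4$. On each block, $\mathcal L=\mu\cdot\xi+{\rm ad}\,D_S$ acts as a Hermitian matrix that depends only on the occupations in $S$. Discard the fields for which one of its eigenvalues lies in $(-\delta,\delta)$. Then $\mathcal L^{-1}$ has norm at most $C\delta^{-2}$, Lipschitz part included. It enlarges a support only by the components of $S$ that the support meets.

Now use the auxiliary weight $\frac32|J\setminus S|$ for a term supported on $J$. It is subadditive, vanishes for $X$, and is unchanged by $\mathcal L^{-1}$. A term of $D'$ has ${\rm wt}\ge\frac32|J|-3$ and $|J\cap S|\ge R'$. The auxiliary norm of $D'$ is therefore at most $2\epsilon_0\delta^3$. So the Neumann series in ${\rm ad}\,D'$ converges, with auxiliary norm at most $C\delta^{-2}|X|$.

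Since $|S\setminus I|\le6R'+2$, the true weight of a resulting term exceeds its auxiliary weight by at most ${\rm wt}(X)+9R'+5$. The extra factor is $e^{m_k(9R'+5)}\le W^{32}\delta^{-18}$. This proves Eq. (A3).

*Probability.* Step $k$ imposes at most $NC^{R+R'}$ conditions. Each concerns $\mu\cdot\xi$ plus a function with Lipschitz constant $O(\epsilon_0)$. Varying one $\xi_x$ with $\mu_x\ne0$ shows that it removes probability at most $C\delta$. Choose $\nu$ so large that $C^R\le\delta^{-1/4}$. For large $W$ we also have $C^{R'}\le\delta^{-1/4}$. The total loss is at most $CN\sum_k\epsilon_k^{1/8p}\le W^{-c}$.

We stop when $\epsilon_k\le W^{-10N-1}$, which takes $k\le C\ln(N/\eta_1)$ steps. For small $\theta$ we have $k\nu\le\frac12\eta_1\ln W$, so $m_k\ge m$ throughout. The statements on $U$ follow from $\sum_k\|Z\|_m\le2\epsilon_0^{3/4}$ and ${\rm wt}\ge1$.

## Appendix B: Light cone and low frequencies

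*Proof of Eq. (5).* As in Ref. [5], we use nonresonant intervals as barriers. Call an interval of $40k$ sites a barrier if its fields lie in $\mathcal G$, with $\eta_1=\frac12$ and no marked bonds. Disjoint intervals are independent. For $C_b$ large, with probability at least $1-W^{-b}$, there is for every $k\le W^{\theta_0}$ a barrier or an end of the chain within distance $C_bk$ on each side of bond $x$.

Conjugate by the unitaries of the barriers. They commute with the current $J_x=i[H,Q_x]$. Drop all terms longer than $10k$ sites from $D$ and from the rotated boundary bonds, and drop the remainder in Eq. (A2). This changes the Hamiltonian by $O(W^{-4k})$.

Consider the terms that lie between the barriers or meet the nearest $10k$ sites of a barrier. They overlap the other terms only on sites where both are diagonal, so the two groups commute. Hence $J_x$ evolves under the first group alone, and this group is the same for the chain and for $B$. The two evolved currents differ by $O(|t|W^{-4k})$. Integrating over time gives Eq. (5).

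*Low frequencies.* For a segment $B$ and $T>0$ we claim
$$\mathbb E\sup_{T'\ge T}\big\|[Q_x^B]_{T'}-[Q^B_x]_\infty\big\|^2\le\frac{16^{|B|}}{WT}. \tag{B1}$$
The sum of the $k$ lowest eigenvalues is a concave function of $h_y$, with slope in $[0,k]$. Where $E_k<E_{k+1}$, its second derivative is
$$-2\sum_{\alpha\le k<\beta}\frac{|\langle\alpha|n_y|\beta\rangle|^2}{E_\beta-E_\alpha}.$$
Any two unequal eigenvalues are separated by such a gap. Integrating over $h_y$ and summing over $k$ gives
$$\mathbb E\sum_{E_\alpha\ne E_\beta}\frac{|\langle\alpha|n_y|\beta\rangle|^2}{|E_\alpha-E_\beta|}\le\frac{4^{|B|}}{4W}.$$
Time averaging multiplies a squared matrix element of frequency $\omega$ by at most $2/(|\omega|T)$. We bound the operator norm by the Hilbert–Schmidt norm and sum over $y\le x$. This gives Eq. (B1), with no lower bound on level spacings.

*Proof of Eq. (6).* For $T'\in[T,2T]$ use Eq. (5) with $k=1+\lceil3\ln(2T)/\ln W\rceil$, and then Eq. (B1). The segment satisfies $16^{|B|}\le CT^{C/\ln W}$. Minkowski's inequality sums the dyadic time ranges.

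## Appendix C: Resonances in a fixed box

Let $b=20$, $T_0=W^{20}$ and $K=50C_b$. Let $B$ contain the sites within distance $K$ of bond $x$. In a chain of at most $N$ sites we pass from $Y_x$ to $Y_x^B$ in four steps:

1. Replace the infinite-time average by the average up to $16^NT_0$, using Eq. (B1).
2. Shorten the averaging time to $T_0$, using Eq. (6).
3. Restrict to $B$, using Eq. (5) with $k=50$.
4. Return to infinite time in $B$, using Eq. (B1).

On $\mathcal E$ each step has mean square error $O(W^{-20})$. By Chebyshev's inequality, $\|Y_x-Y_x^B\|\le W^{-4}$ for all $x$, outside an event of probability $W^{-8}$. So Eq. (7) holds with $e_x=\|Y_x^B-R_x\|+W^{-4}$.

To prove Eq. (8), consider the nonzero vectors $\mu\in\{0,\pm1\}^B$ with zero sum, up to sign. Let $\lambda_1\le\lambda_2$ be the two smallest values of $|\mu\cdot h|$, attained at $\mu_1$ and $\mu_2$. These vectors are linearly independent, so $\mathbb P(\lambda_2\le\lambda)\le C\lambda^2/W^2$.

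At fixed particle number, the levels of $\sum h_yn_y$ form singlets and doublets at mutual distance at least $\lambda_2$. The two states of a doublet differ by $\mu_1$. If $\lambda_2$ exceeds a large constant, degenerate perturbation theory separates these blocks by a unitary $1+O(1/\lambda_2)$. Each block is the restriction of $H$ plus a correction $O(1/\lambda_2)$, whose field derivatives are $O(\lambda_2^{-2})$. There are three cases.

- If $\mu_1$ is the hop on bond $x$, the doublets are those that define $R_x$, with gap at least 1. Hence $e_x\le C/\lambda_2$.
- If $\mu_1$ is the hop on another bond, $Q_x$ is constant on each block. Again $e_x\le C/\lambda_2$.
- Otherwise a doublet has off-diagonal element $O(1/\lambda_2)$ and detuning $d=\mu_1\cdot h+O(1)$, so
$$e_x\le C/\lambda_2+C\max_{\rm doublets}\min\{1,(\lambda_2|d|)^{-1}\}.$$

In the last case use $\mu_1\cdot h$ and $\mu_2\cdot h$ as two of the coordinates. The derivative of $d$ in the first is $1+O(\lambda_2^{-2})$. Therefore
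$$\mathbb P(\lambda\le\lambda_2\le2\lambda,\ |d|\le s)\le Cs\lambda/W^2 .$$
In all cases each dyadic range of $\lambda_2$ contributes $O(W^{-2})$ to $\mathbb Ee_x^2$, and so does the range $\lambda_2\le C$. There are $O(\ln W)$ ranges, which gives the first bound in Eq. (8).

The same cases show that $e_x\le C/(1+\lambda_1)$ always, and $e_x\le C/(1+\lambda_2)$ if $\mu_1$ is a nearest-neighbour hop. Hence $e_x\le C\sum(1+|\mu\cdot h|)^{-1}$, where the hop on bond $y$ may be omitted from the sum. Every remaining $\mu$ involves a field other than $h_y,h_{y+1}$. Integrating over that field gives the second bound.

## Appendix D: Effective Hamiltonian of the pairs

We work in the particle-number sector of $\psi$. The exceptional events of Eqs. (5) and (7) are negligible, since both entropies are always at most $C\ln(2+\min\{T,L\})\le W$. Write $y_x=\|Y_x\|\le Ca_x+e_x$, computed in $\Lambda$.

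*From entropy to a second moment.* Let $\Sigma_x(t)=\|(Q_x(t)-Q_x)\psi\|^2$. Up to a negligible error, Eq. (5) lets us compute $\Sigma_0$ and $\Sigma_{-1}$ in $\Lambda$. There
$$\Sigma_x=\|[Y_x,e^{-iHt}]\psi\|^2\le4y_x^2 .$$
If $Q_0$ changes by $n\notin\{0,-1\}$, then $Q_{-1}$ changes by at least $|n|/2$ in modulus. Hence
$$\zeta:=\sum_{n\ne0,-1}n^2p_n\le16\min\{y_0,y_{-1}\}^2\le C(a_0a_{-1}+e_0^2+e_{-1}^2).$$
The right side has mean $O(\ln^2W/W^2)$, and $p_{-1}=\Sigma_0-\zeta$. We use $-p\ln p\le p\ln(1/q)+q$, with $q=W^{-4}/n^2$ for $p=p_n$, together with the continuity bound for $\mathcal H$. This gives
$$|S_{\rm N}-\mathcal H(p_*)|\le C(|\Sigma_0-p_*|+\zeta)\ln W+CW^{-3}.$$
The same argument applies to the time-averaged distribution. It remains to show that $\mathbb E\sup_t|\Sigma_0-p_*|=O(\ln^2W/W^2)$.

*An invariant subspace.* Suppose $|F|\le1$, and put $F_0=F\cup\{0\}$ and
$$\varepsilon=\sum_{x\notin F_0}y_x,\qquad\chi=\sum_{x\in F_0}\frac{\varepsilon^2+e_x+y_{x-1}}{\cos\vartheta_x}.$$
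If $|F|\ge2$, put $\chi=1$. We claim that for all $t$
$$|\Sigma_0-p_*|\le C\big[e_0(a_0+e_0)+a_0^2\min\{1,\chi\}\big]. \tag{D1}$$
If $\chi$ exceeds a small constant this is trivial, and we set $\Omega=\Omega'=1$. So assume $\chi$ is small.

Let $\Pi$ project on the states in which every $Q_x$ with $x\notin F_0$ has its Néel value. Then $\|(1-\Pi)e^{-iHt}\Pi\|\le2\varepsilon$ for all $t$, and so $\|[\Pi]_\infty-\Pi\|\le2\varepsilon$. The spectral projector $\Pi'$ of $[\Pi]_\infty$ above $\frac12$ commutes with $H$ and lies within $4\varepsilon$ of $\Pi$.

Let $\mathcal V$ be the isometry in the polar decomposition of $\Pi'\Pi$, and put $H_{\rm eff}=\mathcal V^\dagger H\mathcal V$. Then $\Pi\mathcal V=\Pi+O(\varepsilon^2)$. It follows that on the range of $\Pi$
$$\Pi e^{-iHt}\Pi=e^{-iH_{\rm eff}t}+O(\varepsilon^2),\qquad\mathcal V^\dagger X\mathcal V=X+O(\varepsilon^2\|X\|)\ \text{ if }[X,\Pi]=0 .$$
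Replacing $Y_0$ by $R_0$ in $\Sigma_0$ costs $Ce_0(a_0+e_0)$. Since $R_0$ commutes with $\Pi$, then replacing $H$ by $H_{\rm eff}$ costs $Ca_0^2\varepsilon^2$.

*Eigenvectors.* For $x\in F_0$, the operator $[n_x]_\infty=n_x-Y_x+Y_{x-1}$ commutes with $H$. Hence $H_{\rm eff}$ commutes with
$$\mathcal V^\dagger[n_x]_\infty\mathcal V=n_x-R_x+O(\varepsilon^2+e_x+y_{x-1}).$$
The operator $n_x-R_x$ has eigenvalues $(1\pm\cos\vartheta_x)/2$ on the Rabi states. So $H_{\rm eff}$ commutes with projectors within $O(\chi)$ of the Rabi projectors. It therefore has an eigenvector within $O(\chi)$ of each product of Rabi states.

Replace these eigenvectors by the products, keeping the exact eigenvalues. This changes $e^{-iH_{\rm eff}t}$ by $O(\chi)$, uniformly in $t$. The operator $R_0$ exchanges the two Rabi states at the cut with amplitude $\frac12\sin\vartheta_0$. We obtain Eqs. (9) and (D1), with frequencies $E_{+\tau}-E_{-\tau}$.

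The matrix element of $J_0=i[H,Y_0]$ between the corresponding exact eigenvectors has modulus $\frac12+O(\sqrt\chi)$. Since $y_0\le C$, the frequencies are bounded away from zero.

*Averaging.* By Eq. (8), $\mathbb E\,e_0(a_0+e_0)=O(\ln^2W/W^2)$. Now condition on $h_0,h_1$.

- The event $|F|\ge2$ has probability $O(N^2W^{-4/3})$.
- On $|F|\le1$, the far part of $\varepsilon$ has mean square $O(N^2W^{-4/3})$.
- The rest of $\varepsilon$, as well as $e_0$ and $y_{-1}$, is bounded and has mean $O(\ln W/W)$.

Integration over $\Delta_0$ with weight $a_0^2$ gives a factor $1/W$, and one more logarithm from the zero of $\cos\vartheta_0$. So the event $|F|\ge2$ and the term $x=0$ of $\chi$ contribute $O(\ln^2W/W^2)$.

For a far bond $x$, condition also on $h_x,h_{x+1}$. Each $e_y$ depends on at most one of the two pairs, so $\varepsilon+e_x+y_{x-1}$ has mean $O(N\ln W/W)$. Integrating over both detunings and summing over $x$ gives $O(N^2W^{-8/3}\ln^2W)$. This proves Eq. (10).

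For detunings in $\mathcal K$, the same conditional bounds show that $F=\{x\}$ and $\chi=o(1)$ with probability $1-o(1)$, as stated in Sec. III B.

## Appendix E: Size of the coupling

We fix detunings in $\mathcal K$ and take the pairs to be $(0,1)$ and $(r+1,r+2)$. The other side of the cut is identical. Merge the pairs as in Appendix A, and call their fields $u,u'$. Put $\gamma=W/N^3$ and assume $|u-u'|\ge\gamma$, which fails with probability $o(1)$.

Let $M$ count the unpaired sites whose occupation differs from the Néel value. Its kernel, with projector $\Pi_6$, has dimension six. The eigenvectors of $\Pi_6H\Pi_6$ are the four states $|\sigma\tau\rangle$ and two states with a doubly occupied pair. Their energies are separated by at least a constant.

We use the following observation. Let $\phi$ be a unit eigenvector of $H+zM$, with $z\in\mathbb C$ and $\|(1-\Pi_6)\phi\|=o(1/N)$. Then $\phi$ and its eigenvalue are within $o(1)$ of one of these six eigenpairs. This follows by applying $\Pi_6$ to the eigenvalue equation, since $\Pi_6M=0$ and $\|\Pi_6H(1-\Pi_6)\|\le N$.

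### 1. Upper bound

On $\mathcal G$ let $H_*=U^\dagger(H_0+D)U$. Consider the $4\times4$ block of $H_0+D$ with Néel occupations. By the observation, the corresponding eigenvectors of $H_*$ are close to the states $|\sigma\tau\rangle$. They have overlap near 1 with the eigenvectors of $H$ that define $g$. Their value $g_*$ therefore satisfies $g-g_*=O(W^{-10N})$.

Now $g_*$ is the sum of the two extreme eigenvalues of the block minus the two middle ones. It vanishes if we omit the terms of $D$ that contain both pairs. Those terms have weight at least $(3r-1)/2$. Weyl's inequality gives
$$|g_*|\le4W^{1-(1-\eta_1)(3r-1)/2}\le\tfrac12W^{-(3/2-2\eta_1)r} \tag{E1}$$
for $r\ge r_0=4/\eta_1$. This is the upper bound in Eq. (12).

### 2. Leading coefficient at complex fields

For the lower bound we move the fields off the real axis and return by subharmonicity, in the spirit of Herman's method [17].

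Shift $H_0$ so that it vanishes on the span of the $|\sigma\tau\rangle$, whose projector is $\Pi$. Write $H=H_0+V$ up to a constant, with $\|V\|\le CN$. Consider
$$H(s)=s^{-1}(H_0+i\gamma M)+V.$$
All nonzero eigenvalues of $H_0+i\gamma M$ have modulus at least $\gamma$. Perturbation theory therefore converges for $|s|\le\rho=\gamma/N^3$.

With $P$ the perturbed spectral projector, Bloch's effective Hamiltonian [18] is
$$\Pi VP\Pi(\Pi P\Pi)^{-1}=\Pi V\Pi+O(1/N).$$
Its $s^k$ coefficient is a homogeneous polynomial of degree $k+1$ in the couplings of $V$. Its four eigenvalues define an analytic function $g(s)$ with $|g(s)|\le1$. We claim that, with probability $1-O(1/N)$,
$$g(s)=g_ns^n+O(s^{n+1}),\qquad n=\Big\lceil\frac{3(r-1)}2\Big\rceil,\qquad|g_n|\ge\frac{(CW)^{-n}}{N^{2}}. \tag{E2}$$

Give each bond $b=1,\dots,r$ its own hopping $j_b$ and interaction $v_bn_bn_{b+1}$. The physical values are $-\frac12$ and $-1$. Let $H_{\rm int}$ be the part of the effective Hamiltonian that is traceless on each pair. It has three properties:

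- It is even in each $j_b$, as conjugation by $(-1)^{Q_b}$ shows.
- It vanishes if $j_b=v_b=0$ for some $b$, because the chain splits and $P$ factorizes.
- It vanishes if $j_b=j_{b+1}=0$, because the site between these bonds is frozen and the chain again splits.

Every monomial thus contains $v_b$ or $j_b^2$ for each bond, and $j^2$ for at least one of any two adjacent bonds. Its degree is at least $r+\lfloor r/2\rfloor=n+1$.

Monomials of this degree contain no other coupling, so we may compute them with all other couplings set to zero. The effective Hamiltonian is then diagonal in the occupations. Its interaction part at order $s^n$ is $\Gamma(n_1-\frac12)(n_{r+1}-\frac12)$ for some number $\Gamma$. First-order perturbation theory gives $g_n=\pm\Gamma\cos\vartheta_0\cos\vartheta_{r+1}$.

For odd $r$ the only minimal monomial is $v_1j_2^2v_3\cdots j_{r-1}^2v_r$. It describes singly occupied dimers $(2,3),\dots,(r-1,r)$, coupled through their densities. At $v_b=0$ the two sides of bond $b$ decouple, and first-order perturbation theory gives
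$$\partial_{v_b}E=\partial_{h_b}E_{\rm left}\;\partial_{h_{b+1}}E_{\rm right}.$$
Apply this at each odd bond. The coefficient becomes a product, over dimers, of the mixed field derivative of the dimer energy. At order $j^2$ that energy is $\pm j^2/(h_y-h_{y+1})$, where the fields now include $\pm i\gamma$. Each dimer thus supplies a factor $\mp2j^2/(h_y-h_{y+1})^3$, and $|\Gamma|\ge(CW)^{-n}$.

For even $r$, exactly one minimal monomial contains $j_1$, namely $j_1^2v_2j_3^2\cdots j_{r-1}^2v_r$. The others do not depend on $u$. The dimer $(1,2)$ is singly occupied for just one value of $n_1$, and it is differentiated only in $h_2$. The same calculation gives
$$\Gamma=\Gamma_1+\frac{\Gamma_2}{(u-h_2)^2},\qquad|\Gamma_2|\ge(CW)^{-(n-2)},$$
with $\Gamma_1,\Gamma_2$ independent of $u$. The quadratic $\Gamma_1(u-h_2)^2+\Gamma_2$ equals $\Gamma_2$ at $u=h_2$, and $|h_2|\le2W$. Its maximum modulus over the allowed $u$ is therefore at least $c|\Gamma_2|$. By the Remez inequality, its modulus exceeds $c|\Gamma_2|/N^2$ with probability $1-O(1/N)$. This proves Eq. (E2).

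### 3. From the coefficient to the function

The function $f(s)=g(s)(\rho/s)^n$ is analytic in $|s|<\rho$, with $|f|\le1$. By Eq. (E2), $-\ln|f(0)|\le Cr\ln N$. Write $-\ln|f|$ as a nonnegative harmonic function plus the Green functions of the disc at the zeros of $f$.

Average over $s\in[1,1+N^{-2}]$. By Harnack's inequality, the harmonic part and the zeros of modulus at least 4 contribute at most a constant times their value at $s=0$. Any other zero contributes at most $\ln(C\rho N^2)\le C\ln(\rho/4)$, which is again at most a constant times its value at $0$. Hence
$$-\ln|g(s)|\le\tfrac32r\ln W-\ln|f(s)|,\qquad\mathbb E_s\big(-\ln|f(s)|\big)\le C\theta\,r\ln W. \tag{E3}$$

### 4. Return to real fields

For real $z$, $H+zM$ is the chain with the unpaired fields shifted by $\pm z$. Let $G_1\subset\mathbb R$ be the set of shifts for which the fields lie in $\mathcal G$. Let $G_2\subset G_1$ be the subset where $|g_*|\le2W^{-(3/2+\eta)r}$. Both sets are compact. Put $y_*=W^{-5N}$ and
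$$\mathcal D=\{z:\ {\rm Im}\,z>y_*+{\rm dist}({\rm Re}\,z,G_1)\}.$$

For $z$ in the closure of $\mathcal D$, let $z_1\in G_1$ be nearest to ${\rm Re}\,z$, and take $H_*$ and $U$ at $z_1$. Then
$$H+zM=H_*+(z-z_1)U^\dagger MU+O(W^{-1/3}\,{\rm Im}\,z).$$
The first two terms commute. Their sum is normal, and the imaginary parts of its eigenvalues are integer multiples of ${\rm Im}\,z$. So exactly six eigenvalues $E$ of $H+zM$ have ${\rm Im}\,E<\frac12{\rm Im}\,z$. Their eigenvectors satisfy $\langle M\rangle={\rm Im}\,E/{\rm Im}\,z=O(W^{-1/3})$.

By the observation above, each of the six lies near an eigenvalue of $\Pi_6H\Pi_6$. There is one near each as $z\to i\infty$, and hence throughout the connected domain $\mathcal D$. They define a function $\hat g(z)$, analytic up to the boundary, with $|\hat g|\le1$. Comparing eigenvectors as in part 1 gives $\hat g(z_1+iy_*)=g_*+O(Ny_*)$ for $z_1\in G_1$.

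Put $\alpha=(\frac32-2\eta_1)r\ln W$ and $\beta=\eta r\ln W$. Let $\omega_i$ be the harmonic measure of $G_i+iy_*$ in the half-plane ${\rm Im}\,z>y_*$. The function
$$\ln|\hat g|+\alpha\omega_1+\beta\omega_2-(\alpha+\beta)(1-\omega_1)$$
is subharmonic and bounded above in $\mathcal D$. Its upper limit on $G_1+iy_*$ is nonpositive, by Eq. (E1) and the definition of $G_2$. On the rest of the boundary $\omega_1\le\frac12$, so it is nonpositive there too. The maximum principle gives
$$\beta\omega_2\le-\ln|\hat g|-\alpha+(2\alpha+\beta)(1-\omega_1). \tag{E4}$$
This holds at every point with $\omega_1>\frac12$, since such points belong to $\mathcal D$.

Apply Eq. (E4) to the chain with $H_0$ replaced by $H_0/s$, at $z=i\gamma/s$. There $\hat g=g(s)$. Average over the fields and over $s\in[1,1+N^{-2}]$.

The harmonic measure at this point is concentrated on $|z_1|\le W/N^2$, up to $O(1/N)$. The rescaling and such a shift change the distribution of the fields by $O(1/N)$ in total variation. Therefore $\mathbb E(1-\omega_1)=o(1)$ and $\mathbb E\omega_2=P_{\rm small}+o(1)$. Here $P_{\rm small}$ is the probability that the original fields lie in $\mathcal G$ and $|g_*|\le2W^{-(3/2+\eta)r}$.

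On the exceptional events, of total probability $o(1)$, we use $\omega_2\le1$. Elsewhere we use Eqs. (E3) and (E4). The result is
$$\eta P_{\rm small}\le2\eta_1+C\theta+o(1).$$
Choosing first $\eta_1$ and then $\theta$ small makes $P_{\rm small}\le\eta/2$. This completes the proof of Eq. (12).

## Appendix F: The constants

We use $\int\ln(\Delta^2+a^2)\,d\Delta/(1+\Delta^2)=2\pi\ln(1+a)$ for $a\ge0$. Differentiating Eq. (11) gives $I'(q)=2\pi\,{\rm artanh}\sqrt{1-q}$, and so
$$I(q)=2\pi\big[1-\sqrt{1-q}+q\,{\rm artanh}\sqrt{1-q}\big].$$
This gives $\kappa_\infty$. The value of $\kappa_0$ follows from
$$\int_0^{\pi/2}{\rm artanh}(\cos\varphi)\,d\varphi=2G,\qquad\int_0^{\pi/2}\cos2\varphi\;{\rm artanh}(\cos\varphi)\,d\varphi=1 .$$

For $\kappa_1$, define $\Psi(X)=I(\frac12)-\langle I(\frac12-\frac12\sqrt X\cos\varphi)\rangle$. The even derivatives of $\mathcal H$ are negative, so $\Psi$ is a power series with nonnegative coefficients. In particular it is convex. We have $\Psi(0)=0$ and $\Psi(1)=2(\kappa_\infty-\kappa_0)$, and the second integral above gives $\Psi'(1)=1$.

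Averaging first at fixed $\varphi-\varphi'$ turns the integrand of Eq. (13) into $\langle\Psi(1)-\Psi(X)\rangle$, with $X=1-\sin^2(\varphi-\varphi')/(1+\Delta^2)$. By convexity,
$$\Psi(1)(1-X)\le\Psi(1)-\Psi(X)\le1-X .$$
Since $\int\langle1-X\rangle\,d\Delta=\pi/2$, we conclude that
$$\frac\pi4(\kappa_\infty-\kappa_0)\le\kappa_1\le\frac\pi8 .$$
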